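\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\card}{Card}

\title{Homeomorphism invariance of tiling complexity,\\ by induction on the radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Julien states that the growth of the complexity function of an
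aperiodic, repetitive tiling with finite local complexity depends only on the
homeomorphism type of its tiling space. A short and elementary proof is given
here. It leaves the homeomorphism unmodified, and rests on one connectedness
argument and one induction on the radius of the patches. Aperiodicity and
repetitivity are not used, so the theorem extends to all tiling spaces with
finite local complexity, and in particular to flow equivalence of arbitrary
$\Z^d$-subshifts. The companion theorem on the repetitivity function follows
from the same estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

This note is about two ways of looking at a tiling of $\R^d$ with finite local
complexity (FLC). One can count its patches, as Morse and Hedlund~\cite{MH38}
did for the subwords of a sequence: this gives the \emph{complexity function}
$p(r)$, the number of different patches of radius~$r$. One can also close up the
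set of its translates, and study the resulting compact \emph{tiling space}.
Julien~\cite{Jul17} discovered that the topology of this space is enough to
determine the growth of~$p$. Our purpose is to give a simpler proof of his
theorem.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $p$ and $p'$ be the complexity functions of two homeomorphic FLC tiling
spaces. There are constants $c,C,m,M>0$ such that, for large $r$,
\[
 c\,p'(mr)\le p(r)\le C\,p'(Mr).
\]
\end{thm*}

In~\cite{Jul17} the tilings are also required to be aperiodic and repetitive;
neither assumption is needed below. The same paper establishes similar
inequalities for the \emph{repetitivity function}, which records how far one may
have to look for a copy of a given patch. They are recovered in
Theorem~\ref{thm:repet}. Both results are consequences of the following
statement.

\begin{prop*}[Proposition~\ref{prop:key}]
Let $h$ be a homeomorphism between FLC tiling spaces. There is $M$ such that for
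all $r\ge1$, if two tilings agree on the ball of radius $Mr$, then their images
under $h$ agree on the ball of radius $r$, up to a translation of length at
most~$1$.
\end{prop*}

Invariance of complexity under topological conjugacy is due to Frank and
Sadun~\cite{FS14}. For a general homeomorphism, Julien's
argument\footnote{The description and the theorem numbers refer to the arXiv
version of~\cite{Jul17} dated January 2014.} has four stages. The orbit cocycle
of $h$ is shown to be jointly continuous. Next, $h$ is straightened by an
isotopy, so as to carry a transversal onto a transversal. The new cocycle is
then bounded linearly, by interpolating it on a Delaunay triangulation. Finally,
two tilings are compared along a chain of return vectors, on which this cocycle
is locally constant. The present proof has no cocycle, isotopy, triangulation or
chain of return vectors. It consists of Lemma~\ref{lem:small},
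Proposition~\ref{prop:key} and a count, and the only result it quotes is the
compactness of FLC tiling spaces.

Several of its ingredients have earlier sources. Applying uniform continuity to
all translates of a pair of tilings is the method of~\cite{FS14}. The plan of
proving an estimate such as the one above by moving in bounded steps is
Julien's, and he obtains it for the straightened map. The uniqueness of the
small translation which aligns two nearby tilings is used by Rand and
Sadun~\cite{RS11} to approximate continuous maps by local ones.
Lemma~\ref{lem:small} is a uniform version of the known fact that continuous
maps between such spaces respect the leaves (see~\cite{CH13,Jul17}). The
contribution of this note is the induction in Proposition~\ref{prop:key}. It
carries the small translation along instead of removing it, and this is what
makes the preparatory stages unnecessary.

Related results exist in other languages. Julien and Sadun~\cite{JS18} decompose
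homeomorphisms of uniquely ergodic tiling spaces into elementary ones. Growth
invariants akin to $p$ are attached to foliations by Ghys, Langevin and
Walczak~\cite{GLW88} and by Egashira~\cite{Ega93}, and to \'etale groupoids by
Nekrashevych~\cite{Nek16} and Matte Bon~\cite{MB18}. Our induction is in the
spirit of the change of generating set which is customary there. To apply the
groupoid theory, however, one must first convert the homeomorphism into an
equivalence of transversal groupoids, as in~\cite{CHL19}, and then relate
groupoid complexity to patch counting. Both steps are avoided here.

\section{Preliminaries}

\subsection{Tilings and tiling spaces}

A \emph{tile} is a compact subset of $\R^d$ with non-empty interior, possibly
carrying a label. A \emph{tiling} is a covering of $\R^d$ by tiles with pairwise
disjoint interiors. We write $B_r$ for the closed ball of radius $r\ge0$ about
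the origin, in whichever Euclidean space is at hand, and $T-B_r$ for the set of
translates $T-x$ with $x\in B_r$. The \emph{$r$-patch} $T\cap B_r$ is the set of
tiles of $T$ which meet $B_r$, and
\[
 T=_r S\qquad\text{means}\qquad T\cap B_r=S\cap B_r .
\]
In particular, $T=_0S$ says that the origin lies in the same tiles of $T$ and
of~$S$. In the usual distance on tilings, $T$ and $S$ are close when $T=_rS-x$
with $r$ large and $x$ small.

\begin{defin}
An \emph{FLC tiling space} is a non-empty, closed, translation invariant set
$\Omega$ of tilings in which, up to translation, there are finitely many tiles
and finitely many $r$-patches for each~$r$.
\end{defin}

The basic example is the \emph{hull} of an FLC tiling, that is, the closure of
its orbit. The space is \emph{aperiodic} if none of its tilings has a non-zero
period, and \emph{repetitive} if all its orbits are dense. We shall use three
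facts.

First, $B_{r+a}$ is the union of the balls $x+B_r$ with $x\in B_a$. Hence, for
$r,a\ge0$,
\begin{equation}\label{eq:balls}
 T=_{r+a}S\quad\Longleftrightarrow\quad T-x=_rS-x\ \text{ for all }x\in B_a .
\end{equation}

Second, let $\rho=\rho(\Omega)>0$ be such that every tile contains a ball of
radius~$\rho$. Then, for $T\in\Omega$,
\begin{equation}\label{eq:rigid}
 T-x=_0T-y\ \text{ and }\ \nr{x-y}\le\rho\quad\Longrightarrow\quad x=y .
\end{equation}
Indeed, let $t$ be a tile common to $T-x$ and $T-y$. Then $t+x$ and $t+y$ are
tiles of $T$ whose interiors meet. So they are equal, and $x=y$ because $t$ is
compact.

Third, FLC tiling spaces are compact (see~\cite[Chapter~1]{Sad08}). A continuous
map $f:\Omega\to\Omega'$ between two of them is therefore uniformly continuous.
That is, for all $r\ge0$ and $\eps>0$ there are $R,a>0$ such that, for
$T,S\in\Omega$ and $x\in B_a$,
\begin{equation}\label{eq:unif}
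 T=_RS-x\quad\Longrightarrow\quad f(T)=_rf(S)-s\ \text{ for some }s\in B_\eps .
\end{equation}

\subsection{Transversals}

\begin{defin}
Given $\Xi\subset\Omega$ and $T\in\Omega$, put
$\D(T)=\{x\in\R^d\,;\,T-x\in\Xi\}$. The set $\Xi$ is a \emph{canonical
transversal} if there are constants $\ell,\sigma>0$ and $L\ge1$ such that:
\begin{enumerate}[(T1)]
 \item if $T\in\Xi$, $S\in\Omega$ and $T=_\ell S$, then $S\in\Xi$;
 \item $\Omega=\Xi-B_L$;
 \item for all $T\in\Omega$, distinct points of $\D(T)$ are at least $\sigma$
 apart.
\end{enumerate}
\end{defin}

For instance, mark an interior point in each type of tile, and let $\Xi$ consist
of the tilings with a mark at the origin. In general, the conditions say that
$\D(T)$ is a Delaunay set derived locally from~$T$. On a hull this is the
definition of~\cite{Jul17}: the Delaunay constants are then automatically
uniform, since every patch occurs in the generating tiling.

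\subsection{Complexity and repetitivity}

\begin{defin}
The \emph{complexity function} and the \emph{repetitivity function} of a
canonical transversal $\Xi$ are
\begin{align*}
 p_\Xi(r)&=\card\{T\cap B_r\,;\,T\in\Xi\},\\
 \Rep_\Xi(r)&=\inf\{k\ge0\,;\,\forall\,T,S\in\Xi,\ \exists\,x\in B_k,\ T=_rS-x\}.
\end{align*}
\end{defin}

The first is always finite, and the second is finite for repetitive spaces.
Replacing closed balls by open ones amounts to changing $r$ by at most~$1$, and
has no effect on the statements below.

\section{Homeomorphisms between tiling spaces}

\subsection{Statement of the results}

\begin{thm}\label{thm:main}
Let $\Omega$ and $\Omega'$ be homeomorphic FLC tiling spaces, and let
$\Xi\subset\Omega$ and $\Xi'\subset\Omega'$ be any canonical transversals. There
are $c,C,m,M>0$ such that, for large $r$,
\[
 c\,p_{\Xi'}(mr)\le p_\Xi(r)\le C\,p_{\Xi'}(Mr).
\]
\end{thm}

This contains \cite[Theorem~3.1]{Jul17}. Taking $\Omega=\Omega'$, it also shows
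that the growth of the complexity, in this sense, is the same for all
transversals.

\begin{cor}
For each $\alpha\ge0$, the property that $p_\Xi(r)/r^\alpha$ stays between two
positive constants as $r\to\infty$ is a homeomorphism invariant of FLC tiling
spaces.
\end{cor}

The theorem also applies to every $\Z^d$-subshift $X$ on a finite alphabet,
periodic points being allowed. The suspension of $X$ is an FLC space of tilings
by labelled unit cubes. Let $\Xi$ be the set of those with a cube centred at the
origin, and let $P(n)$ count the patterns of $X$ on $\{-n,\dots,n\}^d$. Then
$p_\Xi(n)\le P(n)\le p_\Xi(n\sqrt d)$, so the growth of $P$ is invariant under
flow equivalence.

The next statement is \cite[Theorem~3.5]{Jul17}, for arbitrary transversals.

\begin{thm}\label{thm:repet}
In the situation of Theorem~\ref{thm:main}, suppose that both spaces are
aperiodic and repetitive. There are $c,C,m,M>0$ such that, for large $r$,
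\[
 c\,\Rep_{\Xi'}(mr)\le\Rep_\Xi(r)\le C\,\Rep_{\Xi'}(Mr).
\]
In particular, linear repetitivity is a homeomorphism invariant of such spaces.
\end{thm}

\subsection{Strategy for the proof}

Let $T$ and $S$ agree on a large ball. By uniform continuity, $h(T)$ and $h(S)$
agree near the origin up to a small translation. Moving $T$ and $S$ together
inside the ball gives the same information at other places of $h(T)$, but the
translation might change from place to place, and the changes might add up. The
remedy is to move by very small steps. By Lemma~\ref{lem:small}, one step can
only change the translation by a small vector. By~\eqref{eq:rigid}, it then does
not change it at all.

\section{A lemma on small translations}

\begin{lem}\label{lem:small}
Let $f:\Omega\to\Omega'$ be a continuous map between FLC tiling spaces. For
every $\eps>0$ there is $a>0$ such that
\[
 f(T-B_a)\subset f(T)-B_\eps\qquad\text{for all }T\in\Omega .
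\]
\end{lem}

\begin{proof}
We may assume that $3\eps\le\rho(\Omega')$. Let $a$ be given by~\eqref{eq:unif}
for this $\eps$ and for $r=0$, and fix $T$. For each $x\in B_a$ we can choose
$y(x)\in B_\eps$, with $y(0)=0$, such that the tiling
\[
 U_x=f(T-x)+y(x)
\]
satisfies $U_x=_0f(T)$. It suffices to prove that $U_x=U_0$, as this means
$f(T-x)=f(T)-y(x)$.

Fix $r\ge0$. If $x,x'\in B_a$ are close enough to each other, \eqref{eq:unif}
provides $s\in B_\eps$ with $f(T-x)=_{r+\eps}f(T-x')-s$. Translating by $y(x)$
and using~\eqref{eq:balls}, we get
\[
 U_x=_rU_{x'}-v,\qquad\text{where }v=s+y(x')-y(x)\in B_{3\eps}.
\]
Hence $U_{x'}-v=_0U_x=_0U_{x'}$, and $v=0$ by~\eqref{eq:rigid}. So
$x\mapsto U_x\cap B_r$ is locally constant on the connected set $B_a$, and is
therefore constant. As $r$ is arbitrary, $U_x=U_0$.
\end{proof}

\section{Proof of the theorems}

\subsection{The main estimate}

\begin{prop}\label{prop:key}
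Let $h:\Omega\to\Omega'$ be a homeomorphism between FLC tiling spaces. There is
$M\ge1$ such that for all $r\ge1$ and all $T,S\in\Omega$:
\begin{enumerate}[(i)]
 \item $h(T-B_r)\subset h(T)-B_{Mr}$;
 \item if $T=_{Mr}S$, then $h(T)=_rh(S)-s$ for some $s\in B_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eps=\min(1,\rho(\Omega')/4)$. Apply Lemma~\ref{lem:small} to $h$, and then
to $h^{-1}$ with the resulting $a$ in the role of~$\eps$. This gives $a>0$ and
$b\in(0,\eps]$ such that
\begin{equation}\label{eq:sandwich}
 h(T)-B_b\ \subset\ h(T-B_a)\ \subset\ h(T)-B_\eps\qquad\text{for all }T\in\Omega .
\end{equation}
A vector of $B_r$ is a sum of $\lceil r/a\rceil$ vectors of $B_a$, so the second
inclusion yields~(i) for any $M\ge1+1/a$.

Write $T'\approx_rS'$ when $T'=_rS'-s$ for some $s\in B_\eps$.
By~\eqref{eq:unif}, there is $R$ such that $T=_RS$ implies $h(T)\approx_bh(S)$.
We claim that for all integers $n\ge0$ and all $T,S\in\Omega$,
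\begin{equation}\label{eq:induction}
 T=_{R+na}S\quad\Longrightarrow\quad h(T)\approx_{nb}h(S).
\end{equation}
With $n=\lceil r/b\rceil$, this yields~(ii) for any $M\ge R+a+a/b$.

The case $n=0$ holds by the choice of~$R$. Assume~\eqref{eq:induction} for $n$,
and let $T=_{R+(n+1)a}S$. Again by the choice of $R$, we can fix $s\in B_\eps$
with $h(T)=_bh(S)-s$. Now let $y\in B_b$. By~\eqref{eq:balls},
\begin{equation}\label{eq:near}
 h(T)-y=_0h(S)-(s+y).
\end{equation}
By~\eqref{eq:sandwich}, there are $x\in B_a$ and $z\in B_\eps$ such that
\[
 h(T)-y=h(T-x)\qquad\text{and}\qquad h(S-x)=h(S)-z .
\]
Since $T-x=_{R+na}S-x$, the induction hypothesis provides $s'\in B_\eps$ with
\begin{equation}\label{eq:far}
 h(T)-y=_{nb}h(S)-(z+s').
\end{equation}
The vectors $s+y$ and $z+s'$ differ by at most $4\eps\le\rho(\Omega')$.
Comparing~\eqref{eq:near} with~\eqref{eq:far}, we see from~\eqref{eq:rigid} that
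they are equal. Thus
\[
 h(T)-y=_{nb}\big(h(S)-s\big)-y\qquad\text{for all }y\in B_b ,
\]
which by~\eqref{eq:balls} means that $h(T)=_{(n+1)b}h(S)-s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} on complexity}

Let $h:\Omega\to\Omega'$ be a homeomorphism, and let $M$ be given by
Proposition~\ref{prop:key}. Primes will denote the data attached to~$\Xi'$. Put
$K=ML$. By (T2) and part~(i) of the proposition,
\begin{equation}\label{eq:cover}
 \Omega'=h(\Xi-B_L)\subset h(\Xi)-B_K .
\end{equation}
By (T3), there is $N$ such that $\D'(T')\cap B_{K+1}$ has at most $N$ points for
every $T'\in\Omega'$.

Let $r\ge\max(K,\ell')$, and let $F\subset\Xi$ contain one representative of
each of the $p_\Xi(2Mr)$ classes of the relation $=_{2Mr}$. Given $T'\in\Xi'$,
write $T'=h(T)-y$ with $T\in\Xi$ and $y\in B_K$, and take $S\in F$ with
$T=_{2Mr}S$. By part~(ii), $h(T)=_{2r}h(S)-s$ for some $s\in B_1$. Since
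$\nr y\le r$, it follows from~\eqref{eq:balls} that
\[
 T'=_rh(S)-(s+y).
\]
The right-hand side belongs to $\Xi'$ by (T1), so
$s+y\in\D'(h(S))\cap B_{K+1}$. Hence the $r$-patch of $T'$ is determined by the
pair $(S,s+y)$, and for each $S\in F$ there are at most $N$ such pairs.
Therefore
\begin{equation}\label{eq:count}
 p_{\Xi'}(r)\le N\,p_\Xi(2Mr).
\end{equation}
After rescaling $r$, this is the first inequality of the theorem. The second is
\eqref{eq:count} for~$h^{-1}$. \qed

\subsection{Proof of Theorem~\ref{thm:repet} on repetitivity}

Keep the same notation, and let $r\ge K$. Given $T'_1,T'_2\in\Xi'$,
use~\eqref{eq:cover} to write $T'_i=h(T_i)-y_i$ with $T_i\in\Xi$ and
$y_i\in B_K$. Put $k=\Rep_\Xi(2Mr)+1$, and choose $x\in B_k$ with
$T_1=_{2Mr}T_2-x$. Proposition~\ref{prop:key} gives $z\in B_{Mk}$ and $s\in B_1$
such that
\[
 h(T_1)=_{2r}h(T_2-x)-s=h(T_2)-z-s .
\]
Translating by $-y_1$, we get $T'_1=_rT'_2-(z+s+y_1-y_2)$. Therefore
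\[
 \Rep_{\Xi'}(r)\le M\,\Rep_\Xi(2Mr)+M+1+2K .
\]

It remains to absorb the additive constant. By aperiodicity, $\Xi$ contains two
distinct tilings $T$ and~$S$. For large $r$, any $x$ with $T=_rS-x$ is non-zero,
and lies in $\D(S)$ by (T1). As $0\in\D(S)$, (T3) gives $\nr x\ge\sigma$. Thus
$\Rep_\Xi(r)\ge\sigma$ for large $r$, and so
$\Rep_{\Xi'}(r)\le\lambda\,\Rep_\Xi(2Mr)$ for some constant~$\lambda$. Applying
this to both $h$ and $h^{-1}$ proves the theorem. \qed

\section{Concluding remarks on non-invertible maps}

In the proof of~\eqref{eq:count}, the invertibility of $h$ serves only to
provide surjectivity and the first inclusion of~\eqref{eq:sandwich}. The
inequality therefore holds for any continuous surjection $h$ between FLC tiling
spaces which is uniformly open along orbits, in the sense that for each $a>0$
there is $b>0$ with $h(T)-B_b\subset h(T-B_a)$ for all~$T$. Factor maps have
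this property, whether or not they are local. Thus the decrease of complexity
under factor maps and its invariance under homeomorphisms are two cases of the
same statement.

On the other hand, the argument does not produce the straightened homeomorphism
of~\cite{Jul17}. That construction keeps its own interest, since it is what
links homeomorphisms to deformations of tilings.

\end{document}
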